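\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Minimum time for deterministic teleportation of electron spins coupled to nuclear spin baths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yu, Zhu and Yeo found that the de Visser--Blaauboer protocol $\cal T$ for teleporting an electron spin between quantum dots withstands hyperfine decoherence if its square pulses reach 2 mT, and that its fidelity is 93\% at 6 mT. We ask what the same model allows when the pulses may have any shape. We prove that every fidelity between $2/3$ and $1$ can be reached at every drive amplitude $\Omega$, and that the shortest time needed is $\Omega^{-1}[1+\min(\sigma/\Omega,N^{1/4})]$, up to factors that depend only on the fidelity. Here $\sigma$ is the spread of the nuclear field and $N$ is the number of nuclei per dot. Both the construction and the matching lower bound hold for the exact quantum baths and for all $\Omega$, $\sigma$ and $N$.
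\end{abstract}

\maketitle

Teleportation \cite{Bennett} moves an unknown qubit with the help of a shared singlet and a classical message. De Visser and Blaauboer \cite{Visser} gave a deterministic version $\cal T$ for three electrons in quantum dots. Alice holds the input $A_1$ and one half $A_2$ of the singlet. She applies a $\sqrt{\rm SWAP}$ gate, rotates $A_1$ by $-\pi$ about $x$, applies a second $\sqrt{\rm SWAP}$, and measures both spins. Bob then recovers the input on his electron $B$ with three rotations about $x$ and $y$.

Yu, Zhu and Yeo \cite{Yu} studied $\cal T$ when each electron has its own maximally mixed bath of $N$ spin-$\frac12$ nuclei, with Hamiltonian ($\hbar=1$)
\begin{equation}\label{H}
{\cal H}=\vec b(t)\cdot\vec S+A\,\vec S\cdot\vec I,\qquad |\vec b(t)|\le\Omega=2\mu_bB_0 .
\end{equation}
Here $\vec I$ is the total nuclear spin, and each component of the nuclear field $A\vec I$ has spread $\sigma=A\sqrt N/2$. Exchange gates and readout are treated as instantaneous. For square pulses, $N=10^6$ and $A=10^{-10}$ eV, they obtained average fidelities $\Phi=0.53$, $0.67$ and $0.93$ at $B_0=1$, $2$ and $6$ mT. The classical limit is $2/3$ \cite{Horodecki}.

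Shaped pulses are known to do better than square ones. Dynamically corrected gates cancel a bath order by order when the drive is much stronger than the noise \cite{KLV}, and recent work treats universal and time-optimal cancellation at first order \cite{Yang,Balada}. For a classical field of known direction and unknown size, arbitrarily weak drives can produce any gate \cite{Li,Robin}; see also Ref.~\cite{Liang}. Those theorems do not bound the gate time. The double sweep of Ref.~\cite{Khaneja} uses of order $\Omega^{-1}$ adiabatic passages, hence a time of order $\Omega^{-3}$. Chirps with matched durations, long used in magnetic resonance, refocus in a time of order $\Omega^{-2}$, for a known field direction and in the rotating wave approximation \cite{Bohlen,Hwang}. For a quantum bath, Arenz {\it et al.} \cite{Arenz} proved that the central spin is controllable, and estimated gate times numerically for $N\le7$ with a different, unbounded control. To our knowledge, the time that Eq.~(\ref{H}) requires has not been determined.

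In this paper we determine it, up to constants, for all values of the parameters. By a protocol of duration $T$ we mean the following. Alice acts on her side and sends a classical result $j$. Bob applies a field $\vec b_j(t)$ obeying Eq.~(\ref{H}), and the output is his electron at time $T$.

{\bf Theorem.} {\it Let
\begin{equation}\label{T0}
T_0=\frac1\Omega\left[1+\min\left(\frac\sigma\Omega,\,N^{1/4}\right)\right].
\end{equation}
(a) For each $\epsilon>0$ there is a constant $C_\epsilon$ such that, for all $N\ge1$, $A>0$ and $\Omega>0$, the protocol $\cal T$ with suitably shaped fields along $x$ and $y$ teleports every input with fidelity at least $1-\epsilon$ in a time $T\le C_\epsilon T_0$.

(b) There is an absolute constant $C$ such that every protocol with $\Phi=2/3+\delta$, $\delta>0$, has $T\ge\delta^2T_0/C$. This holds even if Alice's operations are arbitrary, perfect and instantaneous, and Bob's field may point in any direction.}

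In part (a) we keep the idealizations of Ref.~\cite{Yu}. Besides shaping the pulses, we drive $A_2$ and $B$ while they wait, under the same amplitude limit. The nuclei are never measured or polarized. Table I lists the three regimes of Eq.~(\ref{T0}). Steps 0--4 below prove (a), and Step 5 proves (b). We use units with $\sigma=1$, so that $A=2/\sqrt N$, and add the constant $A/4$ to $\cal H$.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|}\hline
Amplitude & $\Omega\gtrsim\sigma$ & $\sigma N^{-1/4}\lesssim\Omega\lesssim\sigma$ & $\Omega\lesssim\sigma N^{-1/4}$\\ \hline
$B_0$ for the dots of Ref.~\cite{Yu} & above 0.43 mT & 14 $\mu$T to 0.43 mT & below 14 $\mu$T\\ \hline
Order of the minimum time & $1/\Omega$ & $\sigma/\Omega^2$ & $N^{1/4}/\Omega$\\ \hline
\end{tabular}\\
Table I: \quad The three regimes, for any fixed fidelity between $2/3$ and $1$.
\end{table}

{\it Step 0.} We first split the dynamics into two-level blocks, as is standard for equal couplings \cite{Zhang}. Label the nuclear multiplets by $\ell=I+\frac12$. The probability of $\ell$ is
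\begin{equation}
w_\ell=\frac{8\ell^2}{N+1}\,2^{-(N+1)}\binom{N+1}{\frac{N+1}2-\ell}.
\end{equation}
This formula, the identity $\langle\vec I^{\,2}\rangle=3N/4$, and the Gaussian bound on binomial coefficients give
\begin{equation}\label{mom}
\langle\ell^{-2}\rangle\le4/N,\qquad\langle\ell^2\rangle\le N,\qquad w_\ell\le C/\sqrt N .
\end{equation}
Suppose the field $b(t)$ points along a fixed axis, which we call $z$ for the moment. Then $m=S_z+I_z$ is conserved. For $|m|<\ell$, on the states $|{\uparrow},m-\frac12\rangle$ and $|{\downarrow},m+\frac12\rangle$, we have ${\cal H}=bS_z+A(mS_z+\sqrt{\ell^2-m^2}\,S_x)$. Turning the axes inside the block gives
\begin{equation}\label{block}
{\cal H}=\omega S_3+b(t)(cS_3+sS_1),\qquad\omega=A\ell,\quad c=m/\ell,\quad s=\sqrt{1-c^2}.
\end{equation}
The ideal rotation of the electron by an angle $\alpha\in[0,4\pi]$ about the field axis acts in the block as
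\begin{equation}
{\cal R}_\alpha=\exp[-i\alpha(cS_3+sS_1)].
\end{equation}

Fix $0<\kappa\le\frac12$ and let $D=\{\kappa\le\omega\le1/\kappa,\ |c|\le1-\kappa\}$. On $D$ we have $s^2\ge\kappa$. By Eq.~(\ref{mom}) and Markov's inequality, the condition on $\omega$ fails with probability at most $5\kappa^2$. At given $\ell$, the condition on $c$ fails for a fraction at most $\kappa+1/2\ell$ of the states, including those with $|m|=\ell$. So if a propagator $U$ is within $\eta$ of ${\cal R}_\alpha$ in operator norm in all blocks in $D$, then
\begin{equation}\label{HS}
\|U-{\cal R}_\alpha\|_2^2\le\eta^2+24\kappa+4N^{-1/2},
\end{equation}
where $\|Q\|_2^2=2^{-(N+1)}{\rm tr}\,Q^\dagger Q$. We write
\begin{gather*}
S(\varphi)=S_1\cos\varphi+S_2\sin\varphi,\qquad X(\theta,\varphi)=e^{-i\theta S(\varphi)},\\
Y=e^{-i\pi S_2},\qquad Z(\theta)=e^{-i\theta S_3}.
\end{gather*}
These satisfy
\begin{equation}\label{alg}
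Z(x)X(\theta,\varphi)Z(-x)=X(\theta,\varphi+x),\qquad Z(x)Y\,Z(x')Y=-Z(x-x').
\end{equation}

{\it Step 1.} Our building block is a chirp whose frequency $\nu=\dot\varphi$ rises at the rate $a^2$ from $\nu_0=\kappa/2$ to $\nu_1=2/\kappa$:
\begin{equation}
b(t)=\Omega\cos\varphi(t),\qquad\varphi(t)=\varphi_0+\nu_0t+a^2t^2/2 .
\end{equation}
Put $\lambda=\Omega^2/a^2$ and $W=\nu_1-\nu_0$. The chirp lasts $\tau=\lambda W/\Omega^2$. Let $U$ be its propagator and $V=Z(-\omega\tau)U$. The matrix $V$ contains a phase that varies rapidly from block to block and diverges as $\Omega\to0$. The key fact is that one function describes this phase for both slow and fast chirps, so that one kind can cancel it for the other.

{\bf Lemma.} {\it There is a real function $\chi(\omega,c,\Omega)$, independent of $\lambda$ and $\varphi_0$, such that for each fixed $\lambda$
\begin{equation}\label{slow}
\limsup_{\Omega\to0}\ \sup_D\|V-Z(2\lambda\chi+2\varphi_0)Y\|\le C/\lambda ,
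\end{equation}
and such that, when $\lambda\to0$ and $a\to0$ at any relative rate,
\begin{equation}\label{fast}
\sup_D\left\|V-X\!\left(s\sqrt{\pi\lambda/2},\ \lambda\chi+\varphi_0+\pi/4\right)\right\|=o(\sqrt\lambda).
\end{equation}}

{\it Proof.} Constants $C$ in the lemma and its proof depend only on $\kappa$. We use two standard tools. First, adding $K_1(t)$ to a Hamiltonian $K_0(t)$ changes the propagator by at most $\int\|K_1\|dt$, by Duhamel's formula. Integrating that formula by parts shows that the change is also at most
\begin{equation}\label{parts}
\sup_t\left\|\int^tK_1\,dt'\right\|\left[1+\int(2\|K_0\|+\|K_1\|)\,dt\right].
\end{equation}
Second, van der Corput's lemma \cite{Stein} bounds $|\int fe^{i\theta}dt|$ by $C(\sup|f|+\int|\dot f|dt)/\mu$, provided either $|\dot\theta|\ge\mu$ with $\dot\theta$ monotone, or $|\ddot\theta|\ge\mu^2$.

Let $\xi=\varphi-\omega t$, $\xi'=-\varphi-\omega t$ and $\Delta=\nu-\omega$. The Hamiltonian that generates $V$ is exactly
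\begin{equation}
K=\Omega c\cos\varphi\,S_3+\frac{\Omega s}2\,[S(\xi)+S(\xi')].
\end{equation}
Fix $r\ge1$, take $a\le\kappa/4r$, and cut the sweep at $\Delta=\pm ra$.

On the two outer intervals define
\begin{equation}
G=\frac{\Omega c}\nu\sin\varphi\,S_3+\frac{\Omega s}2\left[\frac{S(\xi-\pi/2)}\Delta-\frac{S(\xi'-\pi/2)}{\nu+\omega}\right].
\end{equation}
Then $\|G\|\le C\Omega/|\Delta|\le C\sqrt\lambda/r$, and $\dot G=K+E$ with $\|E\|\le C\Omega a^2/\Delta^2\le C\Omega$. Multiplying the state by $e^{iG}$ turns $K$ into
\begin{equation}
\frac i2[G,K]+O\!\left(\|E\|+\|G\|\|E\|+\Omega\|G\|^2\right).
\end{equation}
Since $dt=d\Delta/a^2$, the remainder and the factors $e^{\pm iG}$ at the endpoints cost at most $C\sqrt\lambda(1+\lambda)/r$ in total. Using $[S(x),S(x')]=i\sin(x'-x)S_3$, we find that the nonoscillating part of $\frac i2[G,K]$ is
\begin{equation}\label{stark}
\frac{\Omega^2s^2}8\left(\frac1{\omega-\nu}+\frac1{\omega+\nu}\right)S_3 .
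\end{equation}
The other terms have phases $\pm\omega t$, $\pm2\varphi$ or $\pm(2\varphi\pm\omega t)$. Their coefficients are bounded constant multiples of $\Omega^2/\Delta$, $\Omega^2/\nu$ or $\Omega^2/(\nu+\omega)$. Each phase has a derivative of modulus at least $\kappa/2$, except $2\varphi-\omega t$ in the range $\nu\le3\omega/4$. In that range $|\Delta|\ge\kappa/4$ and the second derivative of the phase is $2a^2$. By van der Corput's lemma, all partial integrals of these terms are therefore at most $C\Omega^2/a=C\lambda a$. The integrals of their norms, and of the norm of Eq.~(\ref{stark}), are at most $C\lambda\ln(1/a)$. By Eq.~(\ref{parts}), dropping the oscillating terms costs at most $C\lambda a[1+\lambda\ln(1/a)]$.

Integrating Eq.~(\ref{stark}) gives $Z(\zeta_-)$ before the resonance and $Z(\zeta_+)$ after it. With $g=s\sqrt\lambda/2$,
\begin{gather}
\zeta_\pm=\frac{g^2}2\,[k_\pm\pm\ln(ra)]+O(\lambda ra),\nonumber\\
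k_-=\ln\frac{2\omega(\omega-\nu_0)}{\omega+\nu_0},\qquad k_+=\ln\frac{\nu_1+\omega}{2\omega(\nu_1-\omega)} .
\end{gather}
Both $k_\pm$ are bounded on $D$.

The inner interval lasts $2r/a$. There the first and last terms of $K$ have partial integrals at most $C\Omega$, so dropping them costs at most $C\Omega(1+r\sqrt\lambda)$. In the time variable $u=\Delta/a$, the remaining Hamiltonian is $gS(\xi_*+u^2/2)$, where
\[
\xi_*=\varphi_0-\lambda(\omega-\nu_0)^2/2\Omega^2 .
\]
Let $M$ be the propagator of $gS(u^2/2)$ on $[-r,r]$. We have shown that
\begin{equation}\label{match}
\|V-Z(\zeta_++\xi_*)\,M\,Z(\zeta_--\xi_*)\|\le\sqrt\lambda\left[\frac{C(1+\lambda)}r+o(1)\right].
\end{equation}
For fixed $r$, the term $o(1)$ vanishes with $a$, uniformly on $D$ and for bounded $\lambda$. We now define
\begin{equation}
\chi=-\frac{(\omega-\nu_0)^2}{2\Omega^2}+\frac{s^2}8\left[\ln\frac{\Omega s}4+\frac{k_+-k_--1}2\right].
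\end{equation}

To prove Eq.~(\ref{slow}), pass to the frame rotating with $Z(u^2/2)$. There $M$ is generated by the Landau--Zener Hamiltonian $-uS_3+gS_1$, with gap $h=\sqrt{u^2+g^2}$. The field turns about axis 2 at the rate $g/h^2$, and its initial and final polar angles are within $g/r$ of $0$ and $\pi$. In the frame that follows the field, the Hamiltonian is $hS_3-(g/h^2)S_2$. In the interaction picture of the first term, the second has integrated norm at most $\pi$. Its partial integrals are at most $C\max(g/h^3)=C/g^2$, by one integration by parts. Equation (\ref{parts}) gives
\begin{equation}\label{LZ}
\|M-Z(\gamma)Y\|\le C(g^{-2}+g/r),\qquad\gamma=r^2-\int_{-r}^rh\,du .
\end{equation}
For large $r$, $\gamma=-g^2[\ln(2r/g)+\frac12]+O(g^4/r^2)$. Since $ag=\Omega s/2$, the total phase $\zeta_+-\zeta_-+2\xi_*+\gamma$ equals $2\lambda\chi+2\varphi_0+O(\lambda ra+g^4/r^2)$. Let $a\to0$ and then $r\to\infty$ in Eq.~(\ref{match}). As $g^2\ge\kappa\lambda/4$, we obtain Eq.~(\ref{slow}).

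To prove Eq.~(\ref{fast}), use the Fresnel integral $\int_{-r}^re^{iu^2/2}du=\sqrt{2\pi}\,e^{i\pi/4}+O(1/r)$. First-order perturbation theory gives
\[
M=X(\sqrt{2\pi}\,g,\pi/4)+O(g/r+g^2r^2).
\]
For $\lambda\le1$, both $\xi_*+\zeta_+$ and $\xi_*-\zeta_-$ are within $C\lambda\ln(2r/\lambda)$ of $\lambda\chi+\varphi_0$. By Eqs.~(\ref{alg}) and (\ref{match}), the left side of Eq.~(\ref{fast}) divided by $\sqrt\lambda$ has upper limit at most $C/r$. Since $r$ is arbitrary, the lemma follows. $\square$

{\it Step 2.} We now build ${\cal R}_\alpha$ in a time of order $\Omega^{-2}$. Call an SU(2)-valued function of $(\omega,c,\Omega)$ {\em available} if it has the following property. For each $\eta>0$ there are $C$ and $\Omega_0$ such that, for every $\Omega\le\Omega_0$, some waveform of amplitude at most $\Omega$ and duration at most $C/\Omega^2$ reproduces the function within $\eta$ throughout $D$. Finite products of available functions are available. So is any function that available ones approximate arbitrarily well in the distance $\limsup_{\Omega\to0}\sup_D\|\cdot\|$.

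By Eq.~(\ref{slow}), the propagator $F$ of a chirp with large $\lambda$ is close to $Z(x)Y$ for some $x$. Equation (\ref{alg}) then gives the familiar double-passage identity \cite{Li,Khaneja}
\begin{equation}\label{echo}
F\,Z(\omega t)\,F\approx-Z(-\omega t),
\end{equation}
with an error $O(1/\lambda)$ that does not depend on $t$. Hence $-1$ is available, and so is $Z(-\omega t)$ for any $t=O(\Omega^{-2})$. It follows that $V=V_\lambda$ is available for each fixed $\lambda$ and $\varphi_0$.

Take $\varphi_0=0$ and any real $\mu$. By Eqs.~(\ref{alg}) and (\ref{slow}), $V_{\lambda+\mu/2}V_\lambda$ approaches $-Z(\mu\chi)$ as $\lambda\to\infty$. Thus $Z(\mu\chi)$ is available, and we can use it to remove the phase of a fast chirp. Take $\varphi_0=-\pi/4$ and $\lambda=2\alpha^2/\pi k^2$. By Eq.~(\ref{fast}), the distance from
\begin{equation}
[Z(-\lambda\chi)\,V_\lambda\,Z(\lambda\chi)]^k
\end{equation}
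to $X(\alpha s,0)$ is $k\cdot o(1/k)$, which vanishes as $k\to\infty$. So $X(\alpha s,0)$ is available.

Next apply the constant field $\Omega$ for a time $\alpha/\Omega$. This rotates the block by the angle $\omega\alpha/\Omega+\alpha c+O(\Omega)$, about an axis within $O(\Omega)$ of axis 3. Undoing the free precession shows that $Z(\alpha c)$ is available. Finally, Trotter's formula
\begin{equation}\label{trotter}
[Z(\alpha c/k)\,X(\alpha s/k,0)]^k={\cal R}_\alpha+O(\alpha^2/k)
\end{equation}
shows that ${\cal R}_\alpha$ is available. The number of chirps depends on the accuracy, but not on $\Omega$ or $N$.

We must also store the electrons that wait. By Eq.~(\ref{echo}), $[FZ(\omega t)]^2\approx-1$ for every $t\ge0$. This stores an electron for any time longer than two chirps, and it can also pad a rotation. All three electrons can therefore be made to finish together.

{\it Step 3.} At still lower amplitudes, the discreteness of the spectrum allows a shorter time. Since $2\ell$ is an integer, free evolution for the time $t_0=8\pi/A=4\pi\sqrt N$ is the identity. In this step we consider the limit $N\to\infty$, $\Omega N^{1/4}\to0$, at any relative rate. The word ``available'' now refers to this limit, to the blocks that lie in $D$, and to durations that are multiples of $t_0$ and at most $CN^{1/4}/\Omega$.

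Set $\lambda=\Omega^2t_0/W$. For $n=1,2$, the chirp with parameter $n\lambda$ lasts exactly $nt_0$, so its propagator is $V$ itself. Both $\lambda$ and $a^2=W/nt_0$ tend to zero, so Eq.~(\ref{fast}) applies. Repeat the chirp $\lfloor\alpha/\sqrt{\pi n\lambda/2}\rfloor$ times. The total error tends to zero, and the duration is at most $C\alpha t_0/\sqrt\lambda\le C'\alpha N^{1/4}/\Omega$. Hence
\begin{equation}\label{comb}
X(\alpha s,\ n\lambda\chi+\varphi)
\end{equation}
is available for all fixed $\alpha\ge0$ and $\varphi$.

Now take the propagator $M$ of Step 1 with $g=s\sqrt\Lambda/2$, for fixed $\Lambda$ and $r$. Discretizing $u$ expresses $M$, uniformly in $s$, as a limit of finite products of rotations $X(\alpha s,\varphi)$. By Eq.~(\ref{comb}), $M_n=Z(n\lambda\chi)MZ(-n\lambda\chi)$ is available. By Eq.~(\ref{LZ}), $M_n$ is as close as we wish to $Z(2n\lambda\chi+\gamma)Y$ once $\Lambda$ and then $r$ are large. The products $M_2M_1$ and $M_1M_2$ therefore show that $-Z(\pm2\lambda\chi)$ are available. Conjugating Eq.~(\ref{comb}) with them, for $n=2$, yields $X(\alpha s,0)$.

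To obtain $Z(\alpha c)$, apply the constant pulse of Step 2 and wait until the next multiple of $t_0$. The wait is allowed because $t_0=o(N^{1/4}/\Omega)$. Equation (\ref{trotter}) again gives ${\cal R}_\alpha$. Waiting electrons need no field, since all durations are multiples of $t_0$.

{\it Step 4.} We now cover all parameters and assemble $\cal T$. Given $0<\eta<1$, take $\kappa=\eta^2/24$. Choose $N_0\ge16/\eta^4$ and $x_0\le1$ so that Step 3 has accuracy $\eta$ whenever $N\ge N_0$ and $\Omega N^{1/4}\le x_0$. Let $\Omega_0$ be the amplitude below which Step 2 has accuracy $\eta$. Only finitely many angles occur in $\cal T$, so these choices depend on $\eta$ alone, as do the constants $C$ in this step. Put $\Omega_1=11/\eta$. There are four cases.

(i) $\Omega\ge\Omega_1$. We use square pulses, which last at most $4\pi/\Omega$. Since $\|A\vec S\cdot\vec I\|_2=\sqrt3/2$, Duhamel's formula bounds the error of a rotation or of a wait by $\eta$.

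(ii) $\Omega<\Omega_1$ and $N<N_0$. Let $t_1=\eta/(4\pi\sqrt{N_0})$ and $k=\lceil\alpha/\Omega t_1\rceil$. We apply a square pulse of length $t_1$ and area $\alpha/k$ at the start of each of $k$ periods $t_0$. The free Hamiltonian has norm at most $\sqrt{N_0}$. In its interaction picture, the driven spin component thus stays within $t_1\sqrt{N_0}$ of its initial value during every pulse. The error is at most $\alpha t_1\sqrt{N_0}\le\eta$, and the duration is $kt_0\le C/\Omega$. Waiting electrons return exactly.

(iii) $\Omega<\Omega_1$, $N\ge N_0$ and $\Omega N^{1/4}\le x_0$. Step 3 takes a time at most $CN^{1/4}/\Omega\le CT_0$.

(iv) $\Omega<\Omega_1$, $N\ge N_0$ and $\Omega N^{1/4}>x_0$. We use Step 2 at the amplitude $\min(\Omega,\Omega_0)$. This takes a time at most $C/\Omega^2\le CT_0/x_0$.

In the last two cases Eq.~(\ref{HS}) bounds the error by $2\eta$. So in every case, each rotation and each storage takes a time at most $CT_0$ and has error at most $2\eta$ in the norm $\|\cdot\|_2$, up to an overall phase.

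The protocol contains six such operations: the rotation of $A_1$, the storage of $A_2$ and of $B$, and Bob's three rotations. Purify the baths and record Alice's result coherently. Then replace the ideal operations by the real ones, one at a time, starting from the last. Each difference $Q$ acts on a state of the ideal protocol, in which the bath is maximally mixed and uncorrelated with the electrons. For any electron state $\rho$, we have ${\rm tr}[(\rho\otimes\rho_{\rm bath})Q^\dagger Q]\le2\|Q\|_2^2$. The final state vector is therefore within $12\sqrt2\,\eta$ of the ideal one, and the fidelity is at least $1-288\eta^2$ for every input. This proves (a).

The same comparison allows us to keep the baths during the two $\sqrt{\rm SWAP}$ gates, which last 0.18 ns each \cite{Yu}. The sum of the three hyperfine terms, applied to an ideal state, has norm $3\sigma/2$. For the dots of Ref.~\cite{Yu}, $\sigma=0.076$ ns$^{-1}$, so the state vector changes by less than $0.042$. A fidelity above $99.8\%$ thus remains attainable at every $B_0$, including 1 mT.

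{\it Step 5.} We turn to the lower bound, in which all constants are absolute. Alice's operations commute with Bob's evolution, so we may give him the result $j$ at $t=0$. For an input $\rho$, his unnormalized state is then $\varrho_j(\rho)$. The maps $\varrho_j$ are completely positive, and $\sum_j\varrho_j(\rho)={\bf 1}/2$. With no field his output would not depend on $\rho$. The field changes his propagator by at most $\Omega T/2$, so $\Phi\le(1+\Omega T)/2$. A nonclassical fidelity therefore requires
\begin{equation}\label{third}
\Omega T\ge1/3 .
\end{equation}

We next compare Bob's bath with a classical field. The bath is a mixture of coherent states with $\hat n\cdot\vec I=I$, where $\ell$ has probability $w_\ell$ and $\hat n$ is uniform on the sphere. Take axis 3 along $\hat n$, and define the isometries $J_0|\psi\rangle=|\psi,I\rangle$ and
\begin{equation}
J|{\uparrow}\rangle=|{\uparrow},I\rangle,\qquad
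J|{\downarrow}\rangle=\sqrt{1-\frac1{2\ell}}\,|{\downarrow},I\rangle-\frac1{\sqrt{2\ell}}\,|{\uparrow},I-1\rangle .
\end{equation}
These two vectors are exact eigenvectors of the free Hamiltonian, with eigenvalues $\pm\omega/2$. Also $\|J-J_0\|\le\ell^{-1/2}$ and $\vec SJ_0=J_0\vec S$. Hence $\widetilde{\cal H}=\omega S_3+\vec b_j\cdot\vec S$ satisfies $\|{\cal H}J-J\widetilde{\cal H}\|\le\Omega\ell^{-1/2}$. The corresponding propagators obey
\begin{equation}\label{class}
\|U_jJ_0-J_0\widetilde U_j\|\le(2+\Omega T)\,\ell^{-1/2}.
\end{equation}
For $\ell=\frac12$ the map $J$ is undefined, but Eq.~(\ref{class}) holds trivially. By Eq.~(\ref{mom}), replacing $U_j$ by $\widetilde U_j$ changes $\Phi$ by at most $\sqrt2\,(2+\Omega T)N^{-1/4}$.

For fixed $\omega$ and $\hat n$, the teleportation channel is now ${\cal E}(\rho)=\sum_j\widetilde U_j\varrho_j(\rho)\widetilde U_j^\dagger$. Its average fidelity is $(2F_e+1)/3$ \cite{Horodecki}, where
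\begin{equation}
F_e=\frac14\sum_{k,l=\uparrow,\downarrow}\langle k|{\cal E}(|k\rangle\langle l|)|l\rangle
\le\frac12\sum_k\langle k|{\cal E}(|k\rangle\langle k|)|k\rangle .
\end{equation}
The inequality holds because the four terms form a positive $2\times2$ matrix. Let $|f_j|=|\langle{\downarrow}|\widetilde U_j|{\uparrow}\rangle|$, so that $\|\widetilde U_j^\dagger|k\rangle\langle k|\widetilde U_j-|k\rangle\langle k|\,\|=|f_j|$. Since $\sum_j\varrho_j(\rho)={\bf 1}/2$, we get
\begin{equation}\label{flip}
F_e\le\frac12+\sum_jp_j|f_j| .
\end{equation}
The probabilities $p_j={\rm tr}\,\varrho_j({\bf 1}/2)$ do not depend on $\omega$ or $\hat n$. To beat the classical limit, then, Bob must flip his spin relative to the nuclear field.

A weak drive cannot do this for many values of $\omega$ at once. The bound we need follows from the trace formula of inverse scattering \cite{ZS}, which is known in pulse design \cite{Epstein}. We give a direct proof. Drop the index $j$ and let $\omega$ be any real number. In the interaction picture of $(\omega+b_3)S_3$, the first column $(v,f)$ of the propagator solves
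\begin{equation}
\dot v=-i\bar q\,e^{i\omega t}f,\qquad\dot f=-iq\,e^{-i\omega t}v ,
\end{equation}
where $|q(t)|\le\Omega/2$ and $q$ does not depend on $\omega$. Consider the Dyson series at time $T$. It shows that $f(\omega)=\int_0^T\hat f(x)e^{-i\omega x}dx$ for an integrable $\hat f$, and that $v(\omega)$ is bounded and analytic in the upper half plane. At $\omega=iy$, integrating out every second time variable bounds the term of order $2k$ in $v$ by $(\Omega^2T/4y)^k/k!$. Poisson's formula gives
\begin{equation}
\frac1\pi\int\frac{y^2\,[1-{\rm Re}\,v(\omega)]}{\omega^2+y^2}\,d\omega=y\,[1-{\rm Re}\,v(iy)]\le y\left(e^{\Omega^2T/4y}-1\right).
\end{equation}
Let $y\to\infty$ and use $|f|^2=1-|v|^2\le2(1-{\rm Re}\,v)$. We obtain $\int|f|^2d\omega\le\pi\Omega^2T/2$, that is, $\int|\hat f|^2dx\le\Omega^2T/4$.

The bath supplies only the frequencies $\omega=A\ell$. Cover $[0,T]$ by $\lceil AT/2\pi\rceil$ intervals of length $2\pi/A$. Parseval's identity on each interval and the Cauchy--Schwarz inequality give
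\begin{equation}
\sum_\ell|f(A\ell)|^2\le\left(T+\frac{2\pi}A\right)\frac{\Omega^2T}4 .
\end{equation}
Since $w_\ell\le C/\sqrt N$, it follows that $\langle|f|^2\rangle\le C(\Omega^2T+\Omega^2T^2/\sqrt N)$. Combining this with Eqs.~(\ref{class}) and (\ref{flip}), and restoring $\sigma$, we find for every protocol
\begin{equation}\label{converse}
\Phi\le\frac23+C\left[\sqrt{\frac{\Omega^2T}\sigma}+\frac{1+\Omega T}{N^{1/4}}\right].
\end{equation}
If $\Phi=2/3+\delta$, one of the two terms in the bracket is at least $\delta/2C$. By Eq.~(\ref{third}), $1+\Omega T\le4\Omega T$. So either $\Omega T\ge\delta^2\sigma/(4C^2\Omega)$ or $\Omega T\ge\delta N^{1/4}/(8C)$. Together with Eq.~(\ref{third}), this proves (b).

Finally, we note that only the third regime of Table I relies on equal couplings. Let the nuclear field be $\sum_kA_k\vec I_k$, with $\sum_kA_k^2=4\sigma^2$ fixed and $\max_k|A_k|\to0$. For fixed waveforms, expand $\Phi$ in the hyperfine term. The mixed moments of the field converge to those of a static Gaussian field \cite{Merkulov}, because only pairings of the nuclei survive. By the H\"older and Khintchine inequalities, the term of order $n$ is at most $(C\sigma T\sqrt n)^n/n!$, so the series converges uniformly. The limit of $\Phi$ is therefore the same as for equal couplings. The waveforms of cases (i) and (iv) do not depend on $N$. Both bounds thus hold for the limiting fidelity, with $T_0=1/\Omega+\sigma/\Omega^2$.

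In conclusion, we have found the minimum duration of teleportation in the model of Ref.~\cite{Yu}, up to factors that depend only on the fidelity. The 2 mT threshold is a property of the square-pulse sequence. With shaped pulses, a low amplitude costs time, as given by Eq.~(\ref{T0}), but does not limit the fidelity. We have not evaluated $C_\epsilon$, and our waveforms are designed for the proof rather than for the laboratory. In a real dot, nuclear dynamics absent from Eq.~(\ref{H}) and the finite readout time will also matter. The best dependence of the duration on $\epsilon$ remains open.

\end{document}
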